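\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Ram}{\operatorname{Ram}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\cork}{\operatorname{corank}}

\begin{document}

\begin{abstract}
Castle proved that a non-locally modular strongly minimal structure interpreted in an o-minimal expansion of a real closed field has a two-dimensional universe. We give a short proof, by counting the common points of two curves from a single family of large rank. It needs no detection of closures, no separate treatment of groups, and no construction of special families. As in Castle's paper, dimension one is excluded by a theorem of Hasson, Onshuus and Peterzil.
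\end{abstract}

\title[The O-minimal Zilber Conjecture in Higher Dimensions]{A Short Proof of the O-minimal Zilber Conjecture in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the following theorem of Castle \cite{CasOmin}. A \textit{relic} of $\mathcal R$ is a structure whose universe and definable sets are all interpretable in $\mathcal R$.

\begin{introtheorem}\label{T: main}
If $\mathcal M=(M,\dots)$ is a strongly minimal relic of an o-minimal expansion $\mathcal R$ of a real closed field, and $\mathcal M$ is not locally modular, then $M$ has o-minimal dimension $2$.
\end{introtheorem}

\subsection{History}
Zilber's conjecture, that a strongly minimal structure is locally modular or interprets an algebraically closed field, is false in general \cite{Hr}. It holds for relics of algebraically closed fields \cite{CasACF0,CaHaYe}, and Peterzil conjectured that it holds for relics of o-minimal structures. In the setting of Theorem \ref{T: main} the expected field is $R[i]$, and the theorem says that $M$ has the dimension this predicts. In \cite{CasOmin} it is used to deduce the trichotomy for relics of compact complex manifolds.

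\subsection{Past Results}
Hasson, Onshuus and Peterzil \cite{HaOnPe} showed that $\dim(M)\neq1$. Eleftheriou, Hasson and Peterzil \cite{ElHaPe} proved Peterzil's conjecture for expansions of two-dimensional groups. The contribution of \cite{CasOmin} is the bound $\dim(M)\leq2$, and it is this bound that we prove anew.

Castle's proof has three parts. The first is \textit{weak detection of closures}, the main technical result of \cite{CasACF0}, which is imported in its axiomatic form from \cite{CaHaYe}. The second is a purity theorem: a definable finite-to-one map between manifolds of equal dimension ramifies in codimension at most $2$, if it ramifies at all. The third is the construction of a ramification point. This uses one argument for groups, another for families with two special properties, and a reduction to these cases through the group configuration. The later extension to $T$-convex fields \cite{CasHas} obtains its upper bound by reduction to the o-minimal setting.

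We keep the purity theorem, with a proof in the appendix. We dispense with the first part and replace the third by a paragraph.

\subsection{Summary of Proof}
Let $n=\dim(M)$, and take a family $\{C_t:t\in T\}$ of plane curves of rank $k>(n+1)^2$. By strong minimality, $|C_t\cap C_s|$ has a constant value $N$ outside a set of pairs $(t,s)$ of codimension at least $n$. Suppose that $n\geq3$.

\begin{enumerate}
\item There are curves $C_t\neq C_s$ with a common point $x$ that splits in two under a small perturbation. By purity, we can take $(t,s)$ of codimension at most $2$. So $C_t$ and $C_s$ have $N$ common points, as do all nearby pairs.
\item We can also arrange that $t$ and $s$ are independent over a tuple $A$ consisting of $x$ and the tangent space of $C_t$ at $x$.
\item The dimension of $A$ is less than $k$. A short dimension count then shows that every other common point is either definable from $x$ or a transverse intersection. In both cases it survives the perturbation.
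\end{enumerate}
The perturbed curves thus have more than $N$ common points, a contradiction. The key step is (3), which makes it unnecessary to know anything about the frontiers of $\mathcal M$-definable sets.

The idea of bounding $\dim(M)$ by the codimension of a ramification locus is Castle's \cite{CasACF0,CasOmin}. Recognizing multiple intersections by counting is older (see \cite{Ra,HrZil}). Perturbing an intersection in order to contradict a generic count also underlies the closure arguments of \cite{ElHaPe,CasACF0}, and families of large rank are used for another purpose in \cite[Section 2]{CasHas}. What we add is the construction in Lemma \ref{L: ramification exists} and steps (2) and (3). Our argument is specific to o-minimality and does not cover the axiomatic setting of \cite{CasOmin}.

Beyond textbook material we quote four results, all of which are also used in \cite{CasOmin}: the existence of large families (Fact \ref{F: large}), the one-dimensional case (Fact \ref{F: dimension one}), invariance of domain (Fact \ref{F: invariance}), and a basic property of definable coverings (Fact \ref{F: covering}).

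\section{Preliminaries}

We refer to \cite{vdD} for o-minimality and to \cite{Pillay} for stability theory. In this section $\mathcal R$ is a sufficiently saturated o-minimal expansion of a real closed field, and parameter sets are small. Manifolds are definable and $C^1$, and $\Tan_zZ$ is the tangent space of $Z$ at $z$.

\subsection{Generic Points}
A point $z$ of a $B$-definable set $Z$ is \textit{generic over $B$} if $\dim(z/B)=\dim(Z)$. We omit $B$ when it is empty. We freely use additivity of dimension, definable choice, the equality $\acl=\dcl$, and the equality $\dim(\overline Z)=\dim(Z)$. The following is a standard consequence of $C^1$ cell decomposition and saturation.

\begin{fact}\label{F: generic}
Let $z$ be generic over $B$ in the $B$-definable set $Z$.
\begin{enumerate}
\item Every $B$-definable subset of $Z$ containing $z$ is a neighborhood of $z$ in $Z$. The points generic over $B$ form an open subset of $Z$.
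\item Near $z$, the set $Z$ is a manifold of dimension $\dim(Z)$. Every $B$-definable map $g$ on $Z$ is $C^1$ near $z$, and $d_zg$ has rank $\dim(g(z)/B)$.
\end{enumerate}
\end{fact}

In particular, a $B$-definable map $g:Z\to Y$ is a submersion at $z$ if $g(z)$ is generic in $Y$ over $B$.

\subsection{Purity of Ramification}
A map $f$ \textit{ramifies} at a point if it is injective on no neighborhood of that point. Such points form a closed subset $\Ram(f)$ of the domain. The next result is from \cite[Appendix B]{CasOmin}; we prove it in Appendix \ref{S: purity}.

\begin{proposition}\label{P: purity}
Let $U\subset R^m$ be open and let $f:U\to R^m$ be definable, continuous and finite-to-one. If $\Ram(f)\neq\emptyset$, then $\dim(\Ram(f))\geq m-2$.
\end{proposition}

We need a version that keeps track of the differential.

\begin{corollary}\label{C: purity}
Suppose in addition that $f$ is $C^1$, and that $\Ram(f)\neq\emptyset$. Then for some $e\in\{1,2\}$,
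\[\dim\{q\in\Ram(f):\dim\ker d_qf\geq e\}\geq m-e.\]
\end{corollary}

\begin{proof}
By the inverse function theorem, $\ker d_qf\neq0$ for all $q\in\Ram(f)$. If all these kernels have dimension at least $2$, take $e=2$.

Otherwise $f$ ramifies at a point where $df$ has rank $m-1$. In suitable coordinates on a box around this point, $f(u,v)=(u,g(u,v))$ with $u\in R^{m-1}$ and $v\in R$. There are $u$ and $v_1<v_2$ with $g(u,v_1)=g(u,v_2)$. As $f$ is finite-to-one, $g(u,\cdot)$ takes a different value, say a larger one, somewhere between $v_1$ and $v_2$. Then for all $u'$ near $u$, the maximum of $g(u',\cdot)$ on $[v_1,v_2]$ is attained at an interior point $v'$, and $f$ ramifies at $(u',v')$. So $\dim(\Ram(f))\geq m-1$, and we take $e=1$.
\end{proof}

\section{The Setting}\label{S: setting}

Let $\mathcal R$ and $\mathcal M$ be as in Theorem \ref{T: main}. Name all elements of both structures by constants, and pass to a sufficiently saturated elementary extension of $\mathcal R$ and the corresponding extension of $\mathcal M$. This changes neither the hypotheses nor $\dim(M)$. Since $\mathcal R$ eliminates imaginaries, we may make the following assumption.

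\begin{assumption}
\textbf{Through Section \ref{S: counting}, $\mathcal R$ and $\mathcal M$ are sufficiently saturated, the constants of $\mathcal M$ name an elementary submodel, and every $\emptyset$-definable set of $\mathcal M^{\mathrm{eq}}$ is a $\emptyset$-definable set of $\mathcal R$. We put $n=\dim(M)\geq1$.}
\end{assumption}

\subsection{Dimension and Rank}
We write $\rk$ and $\acl_{\mathcal M}$ for Morley rank and algebraic closure in $\mathcal M^{\mathrm{eq}}$. All other model-theoretic terms refer to $\mathcal R$ unless $\mathcal M$ is mentioned. Note that $\acl_{\mathcal M}(B)\subset\dcl(B)$.

\begin{lemma}\label{L: dim rk}
For $a$ and $B$ in $\mathcal M^{\mathrm{eq}}$ we have $\dim(a/B)\leq n\cdot\rk(a/B)$. For $Z$ definable in $\mathcal M^{\mathrm{eq}}$ we have $\dim(Z)=n\cdot\rk(Z)$.
\end{lemma}

\begin{proof}
Let $r=\rk(a/B)$. By weak elimination of imaginaries, $a$ is $\mathcal M$-interalgebraic over $B$ with some $a'\in M^r$. This gives the first assertion, and hence $\dim(Z)\leq n\cdot\rk(Z)$. For the reverse inequality, take $B$ defining $Z$ and $a\in Z$ with $r=\rk(Z)$. Any $b'\in M^r$ generic over $B$ has rank $r$ over $B$, so has the same $\mathcal M$-type over $B$ as $a'$. Thus $b'$ is interalgebraic over $B$ with a point of $Z$, and $\dim(Z)\geq nr$.
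\end{proof}

\subsection{A Family of Plane Curves}
The following is Hrushovski's theorem that pseudolinear strongly minimal sets are locally modular; see \cite[Chapter 5, Proposition 3.2]{Pillay}.

\begin{fact}\label{F: large}
Since $\mathcal M$ is not locally modular, there are strongly minimal $\mathcal M$-definable subsets of $M^2$ whose canonical bases have arbitrarily large rank.
\end{fact}

Choose such a set, definable over its canonical base $c$, with
\[k:=\rk(c)>(n+1)^2.\]
Distinct $\mathcal M$-conjugates of $c$ give curves with finite intersection, and the $\mathcal M$-type of $c$ is stationary. By compactness, there are sets $T$ and $C\subset M^2\times T$, both $\emptyset$-definable in $\mathcal M^{\mathrm{eq}}$, such that:
\begin{itemize}
\item $T$ has Morley rank $k$ and Morley degree $1$;
\item each fiber $C_t\subset M^2$, for $t\in T$, has rank $1$;
\item $C_t\cap C_s$ is finite whenever $t\neq s$.
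\end{itemize}
\textbf{We fix this family.} By Lemma \ref{L: dim rk}, $\dim(T)=kn$, $\dim(C_t)=n$, and $\dim(C)=(k+1)n$. The next two lemmas contain all that we still need from $\mathcal M$.

\begin{lemma}\label{L: count}
There are an integer $N$ and a closed $\emptyset$-definable set $E\subset T^2$, with $\dim(E)\leq(2k-1)n$, such that $|C_t\cap C_s|=N$ for all $(t,s)\in T^2-E$.
\end{lemma}

\begin{proof}
The set $T^2$ has a unique $\mathcal M$-type of rank $2k$. Let $N$ be the value of $|C_t\cap C_s|$ on this type. The set where the value is not $N$ has rank at most $2k-1$. Let $E$ be its closure in $T^2$, and apply Lemma \ref{L: dim rk}.
\end{proof}

\begin{lemma}\label{L: points}
Let $j\leq k$, and let $y_1,\dots,y_j\in C_t$ satisfy $y_i\notin\dcl(y_1\dots y_{i-1})$ for each $i$. Then $\dim(t/y_1\dots y_j)\leq(k-j)n$.
\end{lemma}

\begin{proof}
By induction and Lemma \ref{L: dim rk}, it suffices to show that if $\rk(t/B)=r>0$ and $y\in C_t-\acl_{\mathcal M}(B)$, then $\rk(t/By)<r$. Suppose that $\rk(t/By)=r$. In $\mathcal M$, take a conjugate $t'$ of $t$ over $By$ that is independent from $t$ over $By$. Then $t'\neq t$ and $y\in C_t\cap C_{t'}$, so $y\in\acl_{\mathcal M}(tt')$. Hence
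\[2r\geq\rk(tt'/B)=\rk(tt'y/B)=\rk(y/B)+2r,\]
contradicting $y\notin\acl_{\mathcal M}(B)$.
\end{proof}

\subsection{The Set of Intersections}
Let $(x,t)$ be generic in $C$. Then $t$ is generic in $T$ and $\dim(x/t)=n$. Lemma \ref{L: points} gives $\dim(t/x)\leq(k-1)n$, so $x$ is generic in $M^2$. By Fact \ref{F: generic}, both $C\to T$ and $C\to M^2$ are submersions at $(x,t)$. In particular $C_t$ is an $n$-manifold near $x$, with
\begin{equation}\label{E: tangent}
\Tan_xC_t=\{\xi:(\xi,0)\in\Tan_{(x,t)}C\}.
\end{equation}

\begin{definition}
Let $X=\{(x,t,s):t\neq s,\ x\in C_t\cap C_s\}$, and let $\pi:X\to T^2$ be the projection, which is finite-to-one. A point $p=(x,t,s)\in X$ is \textit{admissible} if $(x,t)$ and $(x,s)$ are both generic in $C$. For such $p$, put
\[\codim(p)=2kn-\dim(p),\qquad\cork(p)=\dim(\Tan_xC_t\cap\Tan_xC_s),\]
where $\dim(p)$ means $\dim(p/\emptyset)$.
\end{definition}

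The admissible points form an open subset of $X$. Near such a point $p$, the set $X$ is the fiber product of two submersions to $M^2$, hence a manifold of dimension $2(k+1)n-2n=2kn$. So near $p$, the map $\pi$ is a $C^1$ map between $2kn$-manifolds, and \eqref{E: tangent} gives $\dim\ker d_p\pi=\cork(p)$. Since $x\in\dcl(ts)$ and $\dim(xt)=(k+1)n$, we also have
\begin{equation}\label{E: codim}
\dim(ts)=2kn-\codim(p),\qquad\dim(s/xt)=(k-1)n-\codim(p).
\end{equation}

\begin{lemma}\label{L: corank}
If $p$ is admissible, then $\cork(p)\leq\codim(p)$.
\end{lemma}

\begin{proof}
Take a $\emptyset$-definable $Z\subset X$ in which $p$ is generic. By Fact \ref{F: generic}(2), the restriction of $d_p\pi$ to $\Tan_pZ$ has rank $\dim(\pi(p))=\dim(p)$.
\end{proof}

\section{Construction of a Ramification Point}

The next argument is simple: through each pair of points choose one curve of the family, and let the two points collide along a curve that was never chosen.

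\begin{lemma}\label{L: ramification exists}
The map $\pi$ ramifies at some admissible point.
\end{lemma}

\begin{proof}
Let $D\subset C$ be a closed and bounded definable set, with non-empty interior in $C$, consisting of generic points of $C$. For each $(x,x')\in M^2\times M^2$ for which this is possible, definably choose $\varphi(x,x')=s$ with $(x,s),(x',s)\in D$. Let $Z$ be the closure of the image of $\varphi$. Then $\dim(Z)\leq4n<kn$, so there is $(x,t)$ in the interior of $D$ with $t\notin Z$.

Take a definable curve $r\mapsto x_r\in C_t-\{x\}$ with $(x_r,t)\in D$ and $x_r\to x$ as $r\to0^+$. Put $s_r=\varphi(x,x_r)\in Z$. Then $(x,s_r)$ has a limit $(x,s)\in D$, and $s\neq t$ because $s\in Z$. So $(x,t,s)$ is admissible. The distinct points $(x,t,s_r)$ and $(x_r,t,s_r)$ of $X$ have the same image under $\pi$, and both tend to $(x,t,s)$.
\end{proof}

\begin{proposition}\label{P: good point}
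The map $\pi$ ramifies at an admissible point $p$ with
\[\cork(p)=\codim(p)\leq2.\]
\end{proposition}

\begin{proof}
Apply Corollary \ref{C: purity} in charts around the point given by Lemma \ref{L: ramification exists}. We get $e\leq2$ and a definable set, of dimension at least $2kn-e$, of admissible ramification points of corank at least $e$. Let $p$ be generic in this set over parameters defining it. Then $\codim(p)\leq e\leq\cork(p)$, and Lemma \ref{L: corank} gives equality.
\end{proof}

\section{Counting Intersections}\label{S: counting}

The goal of this section is the following.

\begin{proposition}\label{P: unramified}
If $p$ is admissible and $\cork(p)=\codim(p)<n$, then $\pi$ does not ramify at $p$.
\end{proposition}

We begin with the lemma that exploits the size of $k$. It says that in a subfamily of codimension less than $k$, passing through a moving point still imposes at least $n$ conditions.

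\begin{lemma}\label{L: moving}
Let $t\in T$ be generic, let $A$ be a tuple from $R$ with $\dim(A)<k$, and let $y\in C_t-\dcl(At)$. Then
\[\dim(t/A)-\dim(t/Ay)=\dim(y/A)-\dim(y/At)\geq n.\]
\end{lemma}

\begin{proof}
The equality is additivity. Let $y_1,\dots,y_k$ be realizations of $\tp(y/At)$, independent over $At$. As $\dim(y/At)>0$, Lemma \ref{L: points} applies and gives $t\in\dcl(y_1\dots y_k)$. Therefore
\[\dim(t/A)+k\dim(y/At)=\dim(y_1\dots y_k/A)\leq k\dim(y/A).\]
Since $\dim(t/A)\geq kn-\dim(A)>k(n-1)$, the integer $\dim(y/A)-\dim(y/At)$ exceeds $n-1$.
\end{proof}

\begin{assumption}
\textbf{For the rest of this section, $p=(x,t,s)$ is as in Proposition \ref{P: unramified}, and $A=(x,\sigma)$, where $\sigma$ is a code for the linear space $\Tan_xC_t$.}
\end{assumption}

Thus $\dcl(At)=\dcl(xt)$. The space $\Tan_xC_t$ lies in the Grassmannian of $n$-dimensional subspaces of $\Tan_xM^2$, which is $x$-definable of dimension $n^2$. Hence $\dim(A)\leq2n+n^2<k$.

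\begin{lemma}\label{L: independent}
The points $t$ and $s$ are independent over $A$.
\end{lemma}

\begin{proof}
Let $t'$ realize $\tp(t/A)$ and be independent from $s$ over $A$. Since $\dim(t/A)>0$, we have $t'\neq s$, so $p'=(x,t',s)$ is admissible. The curves $C_t$ and $C_{t'}$ have the same tangent space at $x$. So by Lemma \ref{L: corank},
\[\codim(p')\geq\cork(p')=\cork(p)=\codim(p).\]
Using \eqref{E: codim} for both points, we get
\[\dim(s/A)=\dim(s/At')=\dim(s/xt')\leq\dim(s/xt)=\dim(s/At).\qedhere\]
\end{proof}

\begin{lemma}\label{L: transverse}
If $y\in C_t\cap C_s$ and $y\notin\dcl(x)$, then $(y,t,s)$ is admissible and has corank $0$.
\end{lemma}

\begin{proof}
By Lemma \ref{L: points}, $\dim(s/xy)\leq(k-2)n$. By \eqref{E: codim}, $\dim(s/xt)>(k-2)n$. Hence $y\notin\dcl(xt)=\dcl(At)$, and Lemma \ref{L: moving} applies to $t$. Using $y\in\dcl(ts)$ and Lemma \ref{L: independent}, we obtain
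\[\dim(y/As)=\dim(t/As)-\dim(t/Asy)\geq\dim(t/A)-\dim(t/Ay)\geq n.\]
In particular $y\notin\dcl(As)$. So Lemma \ref{L: moving} also applies to $s$, and the same computation with $t$ and $s$ exchanged gives $\dim(y/At)\geq n$. As $C_t$ and $C_s$ have dimension $n$, we conclude that
\[\dim(y/At)=\dim(y/As)=n.\]
Thus $(y,t,s)$ is admissible. Moreover, Lemma \ref{L: moving} now gives $\dim(y/A)=2n$.

Transversality follows by the usual Sard-type argument. Let $Q\subset T$ be an $A$-definable set in which $t$ is generic over $A$, and let $C'=C\cap(M^2\times Q)$. Over $A$, the point $(y,t)$ is generic in $C'$ and $y$ is generic in $M^2$. So $C'\to M^2$ is a submersion at $(y,t)$. Next, write $y=h(t)$, where $h$ is an $As$-definable function with $h(t')\in C_{t'}\cap C_s$ throughout its domain. Since $t$ is generic in $Q$ over $As$, the function $h$ is defined and $C^1$ near $t$ in $Q$.

Given $\xi\in\Tan_yM^2$, choose $\theta\in\Tan_tQ$ with $(\xi,\theta)$ tangent to $C'$ at $(y,t)$. Put $\eta=d_th(\theta)$. Since $h$ takes values in $C_s$, we have $\eta\in\Tan_yC_s$. Since $(h(t'),t')\in C$ for all $t'$ in the domain, $(\eta,\theta)$ is tangent to $C$, so $\xi-\eta\in\Tan_yC_t$ by \eqref{E: tangent}. The $n$-dimensional spaces $\Tan_yC_t$ and $\Tan_yC_s$ therefore span the $2n$-dimensional space $\Tan_yM^2$, and their intersection is zero.
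\end{proof}

\begin{proof}[Proof of Proposition \ref{P: unramified}]
By \eqref{E: codim}, $\dim(ts)>(2k-1)n$, so $(t,s)$ lies outside the closed set $E$ of Lemma \ref{L: count}. Thus $|C_{t'}\cap C_{s'}|=N$ for all $(t',s')$ near $(t,s)$. Write $C_t\cap C_s=\{y_1,\dots,y_N\}$ with $y_1=x$, and choose pairwise disjoint neighborhoods $U_i$ of the $y_i$ in $M^2$.

Fix $i\geq2$. We show that $C_{t'}\cap C_{s'}$ meets $U_i$ for every $(x',t',s')\in X$ sufficiently close to $p$.
\begin{itemize}
\item Suppose $y_i\notin\dcl(x)$. By Lemma \ref{L: transverse} and the inverse function theorem, $\pi$ is a local homeomorphism at $(y_i,t,s)$, which suffices.
\item Suppose $y_i=g(x)$ for a $\emptyset$-definable $g:M^2\to M^2$. Then $g$ is continuous at the generic point $x$. The $\emptyset$-definable set $\{(z,u)\in C:g(z)\in C_u\}$ contains the generic points $(x,t)$ and $(x,s)$, so it is a neighborhood of both in $C$. Hence $g(x')\in U_i\cap C_{t'}\cap C_{s'}$.
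\end{itemize}
So for $(x',t',s')\in X$ near $p$, at least $N-1$ of the $N$ points of $C_{t'}\cap C_{s'}$ lie outside $U_1$, and $x'$ is the only one in $U_1$. That is, $\pi$ is injective near $p$.
\end{proof}

\section{Proof of the Main Theorem}

For the lower bound we quote the main theorem of \cite{HaOnPe}, exactly as is done in \cite{CasOmin}.

\begin{fact}\label{F: dimension one}
A stable structure that is definable in an o-minimal structure, with universe of o-minimal dimension $1$, is $1$-based.
\end{fact}

\begin{proof}[Proof of Theorem \ref{T: main}]
Work in the setting of Section \ref{S: setting}. A $1$-based strongly minimal structure is locally modular, so $n\neq1$ by Fact \ref{F: dimension one}. Proposition \ref{P: good point} gives an admissible ramification point $p$ of $\pi$ with $\cork(p)=\codim(p)\leq2$. Proposition \ref{P: unramified} forces $n\leq\codim(p)$. Hence $n=2$.
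\end{proof}

\appendix
\section{Proof of Purity}\label{S: purity}

We prove Proposition \ref{P: purity} by the covering-space argument of \cite{CasOmin}. We shorten it by removing a cone, so that the base of the covering is star-shaped. The use of linear forms in Lemma \ref{L: star} is also taken from \cite{CasOmin}. \textbf{In this appendix, all sets and maps are definable, and connectedness, compactness, properness and simple connectedness are meant in the definable sense.}

\begin{fact}[\cite{Johns}]\label{F: invariance}
A continuous injective map from an open subset of $R^m$ to $R^m$ is open.
\end{fact}

\begin{fact}[{\cite[Section 2]{EdOt}}]\label{F: covering}
Let $f:W\to V$ be a continuous surjection between open subsets of $R^m$. Suppose that $V$ has a finite open cover by sets $V_i$ such that each $f^{-1}(V_i)$ is a finite disjoint union of open sets mapped homeomorphically onto $V_i$. If $W$ is connected and $V$ is simply connected, then $f$ is bijective.
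\end{fact}

For $Z\subset R^m$ and $b\notin Z$, let $\operatorname{Cone}_b(Z)$ be the set of $v$ such that the segment $[b,v]$ meets $Z$. This is $\{b+\lambda(z-b):z\in Z,\ \lambda\geq1\}$, so its dimension is at most $\dim(Z)+1$.

\begin{lemma}\label{L: connected}
If $W\subset R^m$ is open and connected, and $\dim(Z)\leq m-2$, then $W-Z$ is connected.
\end{lemma}

\begin{proof}
If $W$ is a ball, any $a,b\in W-Z$ are joined in $W-Z$ by two segments, through a point outside $\operatorname{Cone}_a(Z)\cup\operatorname{Cone}_b(Z)$. In general, the closures in $W$ of the finitely many components of $W-Z$ cover $W$. They are pairwise disjoint by the case of a ball, so there is only one.
\end{proof}

\begin{lemma}\label{L: star}
Let $W,V\subset R^m$ be non-empty and open, with $W$ connected and $V$ star-shaped. Every continuous, proper, locally injective map $f:W\to V$ is bijective.
\end{lemma}

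\begin{proof}
By Fact \ref{F: invariance}, $f$ is a local homeomorphism, and so has finite fibers. By properness, each point of $V$ has a neighborhood whose preimage is a disjoint union of open sets mapped homeomorphically onto it. Hence all fibers have the same size $j\geq1$.

Consider the linear forms $\ell_i(w)=w_1+iw_2+\dots+i^{m-1}w_m$ for $1\leq i\leq mj^2$. Fewer than $m$ of them vanish at any given non-zero vector, so each fiber is mapped injectively by some $\ell_i$. The open sets
\[V_i=\{v\in V:\ell_i\text{ is injective on }f^{-1}(v)\}\]
thus cover $V$. Ordering each fiber by $\ell_i$ splits $f^{-1}(V_i)$ into $j$ open sets mapped homeomorphically onto $V_i$. A star-shaped set is simply connected, so Fact \ref{F: covering} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P: purity}]
Assume $\dim(\Ram(f))\leq m-3$. We show that $f$ is locally injective.

\begin{claim}
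Every $q\in U$ has arbitrarily small open neighborhoods $W$ with the following property: there are an open ball $V$ around $f(q)$ and a set $Z$ with $\dim(Z)\leq m-2$ such that each point of $V-Z$ has exactly one preimage in $W$.
\end{claim}

\begin{proof}
Take a small closed ball $D\subset U$ around $q$ whose boundary $\partial D$ misses the finite set $f^{-1}(f(q))$. Let $V$ be an open ball around $f(q)$ disjoint from the compact set $f(\partial D)$. Then $D\cap f^{-1}(V)$ is open in $R^m$, and $f$ maps it properly to $V$. Let $W$ be its component containing $q$. Then $W$ is open and $f:W\to V$ is proper.

The set $Y=f(W\cap\Ram(f))$ is closed in $V$, of dimension at most $m-3$. Choose $b\in V-Y$ and let $Z=V\cap\operatorname{Cone}_b(Y)$. Then $Z$ is closed in $V$, contains $Y$, and has dimension at most $m-2$; and $V-Z$ is star-shaped about $b$. Since $f$ is finite-to-one, $W-f^{-1}(Z)$ is non-empty, and it is connected by Lemma \ref{L: connected}. Now apply Lemma \ref{L: star} to $f:W-f^{-1}(Z)\to V-Z$.
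\end{proof}

Fix $q\in U$, and take $W,V,Z$ as in the claim. Shrinking $W$ to $W\cap f^{-1}(V)$ if necessary, we have $f(W)\subset V$. Suppose that distinct points $q_1,q_2\in W$ have the same image. Apply the claim at these points to get $W_i,V_i,Z_i$ for $i=1,2$, with $W_1$ and $W_2$ disjoint subsets of $W$. The open set $V\cap V_1\cap V_2$ is non-empty, so it contains a point outside $Z\cup Z_1\cup Z_2$. This point has two preimages in $W$, a contradiction. Hence $f$ is injective on $W$.
\end{proof}

\end{document}
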